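\documentclass[12pt,draftclsnofoot,onecolumn,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{criterion}{Criterion}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\trace}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\nS}{\bar{n}_{\rm S}}
\newcommand{\nB}{\bar{n}_{\rm B}}
\newcommand{\dQ}{\delta_{\rm QRE}}
\newcommand{\sg}{\hat{\sigma}}
\newcommand{\rhoq}{\hat{\rho}_{\rm q}}
\newcommand{\rhob}{\hat{\rho}_{\rm b}}

\begin{document}
\title{A short proof of the fundamental limit of covert communication over bosonic channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bullock, Gagatsos, Guha, and Bash determined how many photons can be sent
covertly over a lossy thermal noise bosonic channel, and showed that quadrature
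phase shift keying (QPSK) attains the limit. We give a proof that uses no
perturbation theory for operators. A standard identity splits the adversary's
quantum relative entropy into an explicit term and a non-negative remainder,
which gives the converse. For QPSK, data processing bounds the remainder by a
classical divergence on the real line, and one Gaussian integral shows that this
divergence is negligible. The error terms are explicit. The same integral
recovers the penalty incurred by binary phase shift keying (BPSK).
\end{abstract}

\section{Introduction}

A covert transmitter must hide the fact that she is transmitting. On a Gaussian
noise channel this restricts her to order $\sqrt{n}$ reliable bits in $n$ uses,
a phenomenon called the \emph{square root law} (SRL) \cite{bash13}. The law
persists on the lossy thermal noise bosonic channel, where the adversary may
perform any quantum measurement \cite{bash15}. For transmissivity $\eta$,
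thermal photon number $\nB$, and a budget $\dQ$ on the adversary's quantum
relative entropy (QRE), Bullock \emph{et al.}~\cite{bullock20} showed that the
largest covert mean photon number per mode is, to leading order,
\begin{align}
\label{eq:limit}
\nS^{*}=c_{\rm cov}\sqrt{\frac{\dQ}{n}},\qquad\text{where}\qquad
c_{\rm cov}=\frac{\sqrt{2\eta\nB(1+\eta\nB)}}{1-\eta}.
\end{align}
Their Theorem~1 is the converse, and their Theorem~2 states that coherent state
QPSK achieves \eqref{eq:limit}. The covert capacity of the channel was
subsequently derived from this result \cite{gagatsos20}.

The difficult part is QPSK, since the adversary then holds a mixture of four
non-commuting states whose entropy has no known closed form. The proof in
\cite{bullock20} differentiates an operator logarithm four times and evaluates
the resulting traces in the Fock basis. Grace and Guha \cite{grace21} organize
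expansions of this kind into a general theory, proved in finite dimension.

Two other works are closer to ours. Both compare the mixture with the thermal
state of \emph{equal energy}, as we do. Lacerda, Renes, and Scholz
\cite{lacerda17}, who study non-covert capacity, bound the QRE between these two
states by a quantum $\chi^2$-divergence. They evaluate it through a lengthy
Gaussian integration and a Hermite series of Wu and Verd\'u \cite{wu10}.
Combined with Lemma~\ref{lem:split} below, their bound would also yield
\eqref{eq:limit} for QPSK. Qian and Qian \cite[Lemma~4]{qian26} apply the
identity of Lemma~\ref{lem:split} to covert QPSK. As outlined in their proof
sketch, they then match the perturbation of the QPSK state, order by order in
the displacement, with that of the thermal state.

Each of these arguments requires a calculation with non-commuting operators.
Our contribution is to remove that calculation. Both states are mixtures of
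coherent states, so their QRE is at most the classical divergence between the
mixing densities. These densities factor over the two quadratures, and what
remains is a single integral in one real variable. Apart from the channel model,
the proof of \eqref{eq:limit} uses only the non-negativity, additivity, and
monotonicity of QRE. It also controls the terms that \cite{bullock20} discards:
QPSK at exactly $\nS^{*}$ is covert for all $n$ above an explicit threshold.

Section~\ref{sec:prereq} fixes the model and notation. We prove the converse in
Section~\ref{sec:converse}, and treat QPSK and BPSK in
Section~\ref{sec:discrete}. Section~\ref{sec:conclusion} concludes.

\section{Prerequisites}
\label{sec:prereq}

\subsection{Channel model}

Logarithms are natural, and $j=\sqrt{-1}$. For a probability density $P$ on
$\mathbb{C}$, let
$\hat{\rho}[P]=\int P(\beta)\ket{\beta}\bra{\beta}\dif^2\beta$ be the
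corresponding mixture of coherent states. The thermal state with mean photon
number $x>0$ is
\begin{align}
\label{eq:thermal}
\sg_x=\hat{\rho}[G_x]=\frac{1}{1+x}\left(\frac{x}{1+x}\right)^{\hat{K}},
\qquad G_x(\beta)=\frac{e^{-|\beta|^2/x}}{\pi x},
\end{align}
where $\hat{K}$ is the photon number operator.

Alice sends $n$ modes to Bob. Each mode $\hat{a}$ meets an independent
environment mode $\hat{e}$, in state $\sg_{\nB}$, at a beamsplitter of
transmissivity $\eta$. The adversary Willie collects the output
$\hat{w}=\sqrt{1-\eta}\,\hat{a}-\sqrt{\eta}\,\hat{e}$ that Bob does not receive.
We assume $0<\eta<1$ and $\nB>0$. Alice's input may be mixed and entangled
across modes. Let $\nS<\infty$ be its mean photon number per mode, averaged over
the message and any secret she shares with Bob. Throughout, we write
\begin{align}
N=\eta\nB,\qquad s=(1-\eta)\nS
\end{align}
for Willie's noise and signal photon numbers. Since the environment is
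independent of the input and has zero mean field, Willie receives $n(N+s)$
photons on average, whatever the input. If Alice sends a coherent state
$\ket{a}$, he receives the displaced thermal state
$\hat{\rho}[G_N(\,\cdot-\sqrt{1-\eta}\,a)]$ \cite{weedbrook12}.

\subsection{Covertness criterion and relative entropy}

Willie holds $\sg_N^{\otimes n}$ if Alice is silent. If she transmits, he holds
a state $\hat{\rho}^{W^n}$, averaged over the message and the secret. With
$D(\hat{\rho}\|\sg)=\trace[\hat{\rho}(\log\hat{\rho}-\log\sg)]$ denoting the QRE,
we adopt the criterion of \cite{bullock20}.

\begin{criterion}
\label{crit}
A transmission is covert at level $\dQ>0$ if
$D(\hat{\rho}^{W^n}\|\sg_N^{\otimes n})\leq\dQ$.
\end{criterion}

By Pinsker's inequality, any test that Willie applies to equally likely
hypotheses then errs with probability at least $\frac12-\sqrt{\dQ/8}$.

QRE is non-negative and additive over tensor products. It also cannot increase
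under a channel \cite{lindblad75,uhlmann77}. For the channel that reads $\beta$
and prepares $\ket{\beta}$, this \emph{data processing inequality}
reads\footnote{The version for countable mixtures suffices. Tile $\mathbb{C}$
with squares and replace each $\beta$ by the center of its square. The QRE of
the resulting mixtures is at most $D(P\|Q)$. As the squares shrink, the mixtures
converge in trace norm, and QRE is lower semicontinuous.}
\begin{align}
\label{eq:dpi}
D\bigl(\hat{\rho}[P]\,\big\|\,\hat{\rho}[Q]\bigr)\leq
D(P\|Q)=\int P(\beta)\log\frac{P(\beta)}{Q(\beta)}\dif^2\beta.
\end{align}
All states below have finite energy, hence finite entropy, so the traces that we
separate are finite.

\section{Ultimate limit on the covert photon number}
\label{sec:converse}

Define
\begin{align}
\label{eq:d}
d(s)&=(N+s)\log\frac{N+s}{N}-(1+N+s)\log\frac{1+N+s}{1+N}\\
\label{eq:dint}
&=\int_0^s\frac{s-x}{(N+x)(1+N+x)}\dif x.
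\end{align}
The two expressions agree because both vanish at $s=0$ along with their first
derivatives, and both have second derivative $[(N+s)(1+N+s)]^{-1}$. The next
lemma is the familiar Pythagorean identity for an exponential family
(cf.~\cite{csiszar75,lacerda17,qian26}).

\begin{lemma}
\label{lem:split}
If an $n$-mode state $\hat{\rho}$ has mean total photon number $n(N+s)$, then
\begin{align}
D(\hat{\rho}\|\sg_N^{\otimes n})=n\,d(s)+D(\hat{\rho}\|\sg_{N+s}^{\otimes n}).
\end{align}
\end{lemma}
\begin{IEEEproof}
The difference of the two QREs is the expectation in $\hat{\rho}$ of
\begin{align*}
\log\sg_{N+s}^{\otimes n}-\log\sg_N^{\otimes n}
=\hat{K}_{\rm tot}\log\frac{N+s}{N}-(n+\hat{K}_{\rm tot})\log\frac{1+N+s}{1+N},
\end{align*}
where we used \eqref{eq:thermal}, and $\hat{K}_{\rm tot}$ counts the photons in
all modes. Replacing $\hat{K}_{\rm tot}$ by its mean gives $n\,d(s)$.
\end{IEEEproof}

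\begin{theorem}[Converse]
\label{th:converse}
Let $\epsilon_n=\sqrt{2\dQ(1+1/N)/n}$, and let $n$ be large enough that
$\epsilon_n<1$. Every input that meets Criterion~\ref{crit} satisfies
\begin{align}
\nS\leq\frac{\nS^{*}}{1-\epsilon_n}
=c_{\rm cov}\sqrt{\frac{\dQ}{n}}+\mathcal{O}\!\left(\frac1n\right).
\end{align}
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:split}, non-negativity of QRE, and \eqref{eq:dint},
\begin{align*}
\frac{\dQ}{n}\geq d(s)\geq\frac{s^2}{2(N+s)(1+N+s)}
\geq\frac{s^2}{2N(1+N)(1+s/N)^2}.
\end{align*}
Taking square roots gives $s\leq\epsilon_n(N+s)$, that is,
$s\leq\epsilon_nN/(1-\epsilon_n)$. Finally, $\epsilon_nN=(1-\eta)\nS^{*}$.
\end{IEEEproof}

The lower-order term is dropped in \cite[Th.~1]{bullock20}, but some such term
is necessary at finite $n$. Gaussian modulation gives Willie the state
$\sg_{N+s}^{\otimes n}$, whose QRE $n\,d(s)$ is strictly below
$ns^2/(2N(1+N))$. It therefore remains covert slightly above $\nS^{*}$.

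\section{Discrete modulation}
\label{sec:discrete}

\subsection{Transmitted sequence and Willie's state}

Let $|a|^2=\nS$. The QPSK alphabet is $\{a,ja,-a,-ja\}$ and the BPSK alphabet is
$\{a,-a\}$. As in \cite{bullock20}, Alice either draws her codebook uniformly at
random in secret, or rotates each symbol of a public codeword by an independent,
uniform, secret phase that preserves the alphabet. In both cases her symbols are
independent and uniform from Willie's point of view. His state is thus
$\rhoq^{\otimes n}$ for QPSK and $\rhob^{\otimes n}$ for BPSK, where $\rhoq$ and
$\rhob$ are the uniform mixtures of the corresponding displaced thermal states.
Phase rotations fix thermal states and preserve QRE, so we may choose the phase
of $a$ freely.

We describe mixing densities in the real coordinates $(y_1,y_2)$ given by
\begin{align}
\label{eq:coords}
\beta=\sqrt{N/2}\,(y_1+jy_2).
\end{align}
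Let $q_t$ be the density of the normal law $\mathcal{N}(0,1+t)$, and let $p_t$
be that of $\frac12\mathcal{N}(\sqrt{t},1)+\frac12\mathcal{N}(-\sqrt{t},1)$.
Then $\sg_{N+s}$ has mixing density $q_{s/N}(y_1)\,q_{s/N}(y_2)$. The following
lemma contains the only integral that we need to evaluate. That integral is the
two-point case of the $\chi^2$-divergence studied in \cite{wu10}; we compute it
directly.

\begin{lemma}
\label{lem:scalar}
For all $t\geq0$, $D(p_t\|q_t)\leq t^4/2$.
\end{lemma}
\begin{IEEEproof}
Put $u=(1+t)/(1+2t)$ and $v=t^2/(1+2t)$, so that
\begin{align*}
(1+t)u=1+v,\qquad t-tu=v,\qquad (tu)^2=v(1+v).
\end{align*}
We have $p_t(y)=(2\pi)^{-1/2}e^{-(y^2+t)/2}\cosh(\sqrt{t}\,y)$. Also, for
$Y\sim\mathcal{N}(0,u)$,
$\mathrm{E}[\cosh^2(\sqrt{t}\,Y)]=\frac12(1+e^{2tu})=e^{tu}\cosh(tu)$. Hence
\begin{align*}
\int\frac{p_t^2}{q_t}\dif y
=\sqrt{1+t}\,e^{-t}\int\frac{e^{-y^2/(2u)}}{\sqrt{2\pi}}\cosh^2(\sqrt{t}\,y)\dif y
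=\sqrt{1+v}\,e^{-v}\cosh(tu).
\end{align*}
Jensen's inequality, $\log(1+v)\leq v$, and $\log\cosh z\leq z^2/2$ now give
\begin{align*}
D(p_t\|q_t)\leq\log\int\frac{p_t^2}{q_t}\dif y
\leq\frac{v}{2}-v+\frac{v(1+v)}{2}=\frac{v^2}{2}\leq\frac{t^4}{2}.
\end{align*}
\end{IEEEproof}

\subsection{Quadrature phase shift keying}

\begin{theorem}[Achievability]
\label{th:qpsk}
For every $\nS\geq0$,
\begin{align}
\label{eq:sandwich}
d(s)\leq D(\rhoq\|\sg_N)\leq d(s)+(s/N)^4.
\end{align}
In particular, as $\nS\to0$,
\begin{align}
\label{eq:qpskexp}
D(\rhoq\|\sg_N)=\frac{(1-\eta)^2\nS^2}{2\eta\nB(1+\eta\nB)}+\mathcal{O}(\nS^3).
\end{align}
Moreover, QPSK meets Criterion~\ref{crit} for every $\nS\leq\nS^{*}$ once
$n\geq288\,\dQ(1+1/N)^3$.
\end{theorem}
\begin{IEEEproof}
Take $a=e^{j\pi/4}\sqrt{\nS}$. Willie's displacements are then
$\sqrt{s/2}\,(\pm1\pm j)$, with independent uniform signs. In the coordinates
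\eqref{eq:coords}, $\rhoq$ therefore has mixing density $p_t(y_1)\,p_t(y_2)$,
where $t=s/N$. By \eqref{eq:dpi} and Lemma~\ref{lem:scalar},
\begin{align}
\label{eq:key}
0\leq D(\rhoq\|\sg_{N+s})\leq2D(p_t\|q_t)\leq(s/N)^4.
\end{align}
Lemma~\ref{lem:split} turns this into \eqref{eq:sandwich}, and \eqref{eq:dint}
then gives \eqref{eq:qpskexp}.

For the last claim, the assumptions on $\nS$ and $n$ give
$s\leq\sqrt{2N(1+N)\dQ/n}\leq N^2/(12(1+N))$. For $0\leq x\leq s\leq N$ we have
$1/(N+x)\leq(1-x/(2N))/N$, so \eqref{eq:dint} yields
\begin{align*}
d(s)\leq\frac{s^2}{2N(1+N)}-\frac{s^3}{12N^2(1+N)}
\leq\frac{\dQ}{n}-\frac{s^4}{N^4}.
\end{align*}
By additivity and \eqref{eq:sandwich},
$D(\rhoq^{\otimes n}\|\sg_N^{\otimes n})=nD(\rhoq\|\sg_N)\leq\dQ$.
\end{IEEEproof}

Theorems~\ref{th:converse} and \ref{th:qpsk} together establish
\eqref{eq:limit}. The order of the two steps matters. Applying \eqref{eq:dpi}
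directly to $D(\rhoq\|\sg_N)$ gives the leading term $s^2/(2N^2)$, which is too
large by the factor $1+1/N$. Lemma~\ref{lem:split} extracts the leading term
exactly, so the loss in \eqref{eq:dpi} affects only the remainder.

\subsection{Binary phase shift keying}

The suboptimality of BPSK, also shown in \cite{bullock20}, follows from the same
lemmas. We now compare Willie's state with the Gaussian state that has the same
second moments, as in the definition of non-Gaussianity in \cite{genoni08}.

Let $\hat{x}_1,\hat{x}_2$ be the quadratures, with vacuum variance $\frac12$,
and let $g(x)=(1+x)\log(1+x)-x\log x$ be the entropy of $\sg_x$. We use one more
standard fact \cite{weedbrook12}: a zero-mean Gaussian state with uncorrelated
quadratures of variances $V_1,V_2$ is a squeezed copy of $\sg_\nu$, where
$\nu+\frac12=\sqrt{V_1V_2}$. For $\nu>0$, it follows that its entropy is
$g(\nu)$ and that its logarithm is an affine function of $\hat{x}_1^2$ and
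$\hat{x}_2^2$.

\begin{theorem}
\label{th:bpsk}
As $\nS\to0$,
\begin{align}
D(\rhob\|\sg_N)=(1-\eta)^2\nS^2
\left[\frac{1}{2N(1+N)}+\frac{\log(1+1/N)}{1+2N}\right]+\mathcal{O}(\nS^3).
\end{align}
Consequently, BPSK does not achieve $c_{\rm cov}$.
\end{theorem}
\begin{IEEEproof}
Take $a$ real and put $t=2s/N$. Then $\rhob$ has mixing density
$p_t(y_1)\,q_0(y_2)$. Let $\hat{\gamma}$ be the Gaussian state with mixing
density $q_t(y_1)\,q_0(y_2)$. Both states have
$\langle\hat{x}_1^2\rangle=N+\frac12+2s$ and
$\langle\hat{x}_2^2\rangle=N+\frac12$, and both have mean photon number $N+s$.
Hence $-\trace[\rhob\log\hat{\gamma}]=g(\nu)$ and
$-\trace[\rhob\log\sg_{N+s}]=g(N+s)$, where
$(\nu+\frac12)^2=(N+s+\frac12)^2-s^2$. Lemma~\ref{lem:split} now gives
\begin{align*}
D(\rhob\|\sg_N)=d(s)+g(N+s)-g(\nu)+D(\rhob\|\hat{\gamma}).
\end{align*}
The last term lies in $[0,8(s/N)^4]$ by \eqref{eq:dpi} and
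Lemma~\ref{lem:scalar}. Since $N+s-\nu=s^2/(1+2N)+\mathcal{O}(s^3)$ and
$g'(x)=\log(1+1/x)$, the expansion follows.

By Theorem~\ref{th:converse}, covertness forces $\nS\to0$ as $n\to\infty$. The
coefficient of $\nS^2$ above strictly exceeds that in \eqref{eq:qpskexp}, so the
constant achieved by BPSK is strictly below $c_{\rm cov}$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

Any input that delivers $s$ signal photons per mode to Willie costs at least
$d(s)$ in QRE per mode, and QPSK costs at most $(s/N)^4$ more. These two bounds
contain the converse and the achievability theorem of \cite{bullock20}, and
neither requires differentiating or diagonalizing a non-Gaussian state. We have
considered only the covertness constraint. For the number of bits that Bob can
decode under it, see \cite{gagatsos20}.

\begin{thebibliography}{99}

\bibitem{bash13}
B.~A. Bash, D.~Goeckel, and D.~Towsley, ``Limits of reliable communication with
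low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas
Commun.}, vol.~31, no.~9, pp. 1921--1930, 2013.

\bibitem{bash15}
B.~A. Bash, A.~H. Gheorghe, M.~Patel, J.~L. Habif, D.~Goeckel, D.~Towsley, and
S.~Guha, ``Quantum-secure covert communication on bosonic channels,''
\emph{Nat. Commun.}, vol.~6, art. 8626, 2015.

\bibitem{bullock20}
M.~S. Bullock, C.~N. Gagatsos, S.~Guha, and B.~A. Bash, ``Fundamental limits of
quantum-secure covert communication over bosonic channels,'' arXiv:1907.04228,
2019.

\bibitem{gagatsos20}
C.~N. Gagatsos, M.~S. Bullock, and B.~A. Bash, ``Covert capacity of bosonic
channels,'' arXiv:2002.06733, 2020.

\bibitem{grace21}
M.~R. Grace and S.~Guha, ``Perturbation theory for quantum information,''
arXiv:2106.05533, 2021.

\bibitem{lacerda17}
F.~Lacerda, J.~M. Renes, and V.~B. Scholz, ``Coherent-state constellations and
polar codes for thermal Gaussian channels,'' \emph{Phys. Rev. A}, vol.~95, art.
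062343, 2017, arXiv:1603.05970.

\bibitem{wu10}
Y.~Wu and S.~Verd\'u, ``The impact of constellation cardinality on Gaussian
channel capacity,'' in \emph{Proc. 48th Allerton Conf. Commun., Control,
Comput.}, 2010, pp. 620--628.

\bibitem{qian26}
Q.~Qian and Y.~Qian, ``Covert block-activity information transmission over
thermal-loss bosonic channels: Latency--payload limits and finite-key
achievability,'' arXiv:2606.18666, 2026.

\bibitem{weedbrook12}
C.~Weedbrook \emph{et al.}, ``Gaussian quantum information,'' \emph{Rev. Mod.
Phys.}, vol.~84, pp. 621--669, 2012.

\bibitem{lindblad75}
G.~Lindblad, ``Completely positive maps and entropy inequalities,''
\emph{Commun. Math. Phys.}, vol.~40, pp. 147--151, 1975.

\bibitem{uhlmann77}
A.~Uhlmann, ``Relative entropy and the Wigner--Yanase--Dyson--Lieb concavity in
an interpolation theory,'' \emph{Commun. Math. Phys.}, vol.~54, pp. 21--32,
1977.

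\bibitem{csiszar75}
I.~Csisz\'ar, ``$I$-divergence geometry of probability distributions and
minimization problems,'' \emph{Ann. Probab.}, vol.~3, no.~1, pp. 146--158, 1975.

\bibitem{genoni08}
M.~G. Genoni, M.~G.~A. Paris, and K.~Banaszek, ``Quantifying the non-Gaussian
character of a quantum state by quantum relative entropy,'' \emph{Phys. Rev. A},
vol.~78, art. 060303(R), 2008.

\end{thebibliography}
\end{document}
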